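# Multichannel disordered chains with gain: An exact solution at finite scatterer strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transmission and reflection are calculated for a chain of random $N$-channel scatterers separated by stochastically amplifying or absorbing segments. Neither the scatterers nor the gain need be weak. For general isotropic scatterers the localization length obeys $1/\xi_w+1/\xi_a\le 1/\xi\le 1/\xi_w+N/\xi_a$, where $\xi_w$ is the passive localization length and $\xi_a$ the gain length. For a one-parameter family of scatterers, which includes chaotic cavities, all $N$ localization lengths are found in closed form, with and without time-reversal symmetry. The stationary distribution of the super-reflection eigenvalues is also obtained exactly, and it shifts monotonically upward with the gain.

---

Interference localizes waves in a long disordered wire, whether they are electrons or light [1]. Light can also be absorbed or amplified on its way, and the combination of gain with multiple scattering underlies the random laser [2]. Gain is usually represented by an imaginary potential, which reflects as well as amplifies. Joshi and Jayannavar [3] avoided this side effect by placing lossless point scatterers on a line and multiplying the amplitude by $e^{\alpha}$ on each free segment, a scheme they called stochastic amplification. In their simulations of one channel, the transmission of a long chain decayed exponentially for either sign of $\alpha$, with a localization length fitting

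$$\frac1\xi=\frac1{\xi_w}+\frac1{\xi_a}.\tag{1}$$

Here $\xi_w$ is the localization length without gain and $\xi_a$ is the gain length without disorder. They also observed that the stationary mean of $\ln R$, with $R$ the reflection coefficient, rises monotonically with $\alpha$. At small gain $R$ followed the distribution of Pradhan and Kumar [4],

$$P_s(R)=\frac{D}{(R-1)^2}\exp\Big(-\frac{D}{R-1}\Big),\qquad R>1.\tag{2}$$

Analytical work has relied mostly on weak scattering. In that limit Eq. (1) has been derived for one channel [5,6], and the reflection eigenvalues of $N$ channels form a Laguerre ensemble [7]. The duality between gain and loss holds for any $N$ [6]. The multichannel localization length is harder, because the transmission eigenvalues obey no closed evolution equation once flux is not conserved. Misirpashaev, Paasschens and Beenakker [8] obtained a sum rule, large-$N$ asymptotics and an interpolation formula, and left the exact solution open. Brouwer [9] treated thick, strongly absorbing waveguides. For lossless chains of finite-strength scatterers, positivity of the Lyapunov exponents has been proved [10]. Explicit exponents are known for a one-channel chain at complex energy [11] and for products of truncated unitary matrices [12]. Recently Grabsch [13] found the whole spectrum of a multichannel white-noise wire with broken time-reversal symmetry and no gain.

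The present paper treats many channels and finite scatterer strength together. For general isotropic scatterers we show that Eq. (1) turns into a two-sided bound. For a one-parameter family of scatterers we then compute every localization length at any gain, as well as the stationary reflection statistics. As in Ref. [13], sums of Lyapunov exponents appear as logarithmic derivatives of the normalization of a stationary law. Here that law comes from Hua's integral over the matrix ball, and with time-reversal symmetry it requires an auxiliary variable. We describe the model first, then transmission, and then reflection.

The amplitudes of right and left movers form the two blocks of a $2N$-vector. Let $\Sigma={\rm diag}(1_N,-1_N)$, and let $\sigma$ exchange the blocks. A free segment has transfer matrix $X=e^{\alpha\Sigma}$, with $\alpha>0$ for gain. A lossless scatterer satisfies $g^\dagger\Sigma g=\Sigma$ and has the polar form [14]

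$$g=\begin{pmatrix}v&0\\0&v'\end{pmatrix}h(u),\qquad h(u)=\frac{1+U}{\sqrt{1-U^2}},\qquad U=\begin{pmatrix}0&u^\dagger\\u&0\end{pmatrix},\tag{3}$$

with $v,v'$ unitary and $\|u\|<1$. Its transmission eigenvalues $\mathcal T_j$ are the eigenvalues of $1-u^\dagger u$. Time-reversal symmetry ($\beta=1$) imposes $v'=\bar v$ and $u=u^T$. Without it ($\beta=2$) there is no further constraint.

The scatterers are independent, identically distributed and isotropic. Isotropy means that the law of $g$ is unchanged when $g$ is multiplied on either side by the block-diagonal unitaries of Eq. (3). Propagation phases then drop out, and $g^{-1}$, $g^\dagger$ and $\sigma g\sigma$ all have the law of $g$. For $N=1$ this is the chain of Ref. [3] with an independent uniform phase in each segment.

A chain of $L$ scatterers has the transfer matrix

$$M=g_LX\cdots Xg_2Xg_1 .\tag{4}$$

For waves incident from the right, the transmission and reflection matrices are $\mathsf t=M_{22}^{-1}$ and $\mathsf r=M_{12}M_{22}^{-1}$. We write $T_1\ge\dots\ge T_N$ for the eigenvalues of $\mathsf t^\dagger\mathsf t$, and $R_j$ for those of $\mathsf r^\dagger\mathsf r$.

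Let $\mu_1\ge\mu_2\ge\cdots$ denote singular values. When $\langle\ln\|g\|\rangle<\infty$, the quantity $L^{-1}\ln\mu_j(M)$ converges almost surely and in the mean to a Lyapunov exponent $\gamma_j$ [15]. We put $\Lambda_n=\gamma_1+\dots+\gamma_n$. All lengths refer to intensities, so that $1/\xi=2\gamma_N$, $1/\xi_a=2|\alpha|$ and $\xi_w=\xi(\alpha=0)$.

Our first result on transmission needs no special choice of scatterer.

**(A)** *Suppose that $\ln\mathcal T_j$ and $\ln(1-\mathcal T_j)$ have finite means. Then, for every real $\alpha$, $-L^{-1}\ln T_j\to2\gamma_{N+1-j}$ in the mean. The $\gamma_j$ are even in $\alpha$, the function $1/\xi$ is concave in $|\alpha|$, and*

$$\frac1{\xi_w}+\frac1{\xi_a}\le\frac1\xi\le\frac1{\xi_w}+\frac N{\xi_a}.\tag{5}$$

The evenness is the duality of Ref. [6]. The proof uses subharmonicity in the manner of Herman and of Avila and Bochi [16].

Conjugation by $\sigma$ reverses the sign of $\alpha$ and preserves the law of the scatterers. Hence the $\gamma_j$ are even, and it suffices to take $\alpha\ge0$. Then $M_{22}^{-1}$ is the transmission matrix with gain, while $M_{11}^{-1}$ is distributed as the one with loss. By isotropy we may replace $X$ by ${\rm diag}(z,1/z)$ with $|z|=e^\alpha$ and average over the phase of $z$.

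For $|z|\ge1$ we have $M^\dagger\Sigma M\ge\Sigma$. Therefore $M_{11}$ is invertible, and

$$M=\begin{pmatrix}1&0\\r_1&1\end{pmatrix}\begin{pmatrix}M_{11}&0\\0&t_1\end{pmatrix}\begin{pmatrix}1&r_2\\0&1\end{pmatrix}.\tag{6}$$

The matrices $M_{11}^{-1}$, $r_1$, $-r_2$ and $t_1$ are the blocks of a passive scattering matrix, so they are contractions. It follows that $\prod_{j\le N}\mu_j(M)\le4^N|\det M_{11}|$.

Both functions $z^{-N(L-1)}\det M_{ii}$ are polynomials in $1/z$, and for $i=1$ there is no zero in $|z|\ge1$. Their moduli at $z=\infty$ differ by the factor $|\det u_1\det u_L|$. Jensen's formula gives

$$\begin{aligned}\langle\ln|\det M_{11}|\rangle&=N\alpha(L-1)+L\langle\ln|\det g_{11}|\rangle,\\ \langle\ln|\det M_{22}|\rangle&\ge\langle\ln|\det M_{11}|\rangle+2\langle\ln|\det u|\rangle .\end{aligned}\tag{7}$$

Thus the sum over $j\le N$ of the nonnegative terms $\ln\mu_j(M)-\ln\mu_j(M_{ii})$ has a mean bounded uniformly in $L$. This proves the convergence in (A). It also gives $\Lambda_N(\alpha)=\Lambda_N(0)+N|\alpha|$, which is the sum rule of Ref. [8] at finite scatterer strength.

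Next, $\ln\|\wedge^nM\|$ is subharmonic in $z\ne0$, so its circular mean is convex in $\alpha$. Hence $\Lambda_n$ is convex and even, and it is at most $n|\alpha|+{\rm const}$. These properties force $0\le\Lambda_n(\alpha)-\Lambda_n(0)\le n|\alpha|$. Concavity and Eq. (5) follow from $\gamma_N=\Lambda_N-\Lambda_{N-1}$.

For one channel the two bounds coincide. Delta scatterers of strength $q$ at wave number $k$, with random phases between them, therefore give $1/\xi=2|\alpha|+\langle\ln(1+q^2/4k^2)\rangle$ at any disorder.

To find $\xi$ itself for $N>1$, we give $u$ a density proportional to $\det(1-u^\dagger u)^{\beta a-1}$, with $a>0$. Equivalently,

$$P(\{\mathcal T_j\})\propto\prod_{i<j}|\mathcal T_i-\mathcal T_j|^\beta\prod_j\mathcal T_j^{\beta a-1}.\tag{8}$$

Large $a$ describes weak scatterers. The value $a=1/2$ is the circular ensemble [14], that is, a chain of chaotic cavities. With $(x)_m=x(x+1)\cdots(x+m-1)$, define

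$$x_l=a+l,\qquad \omega_l=\frac{(-1)^l}{l!\,(N-1-l)!\,(2a+l)_N},\qquad 0\le l<N.$$

**(B)** *For the scatterers (8), with $\beta=1$ or $2$, any $N$, any $a>0$ and any $\alpha\ne0$,*

$$\Lambda_n=-\frac14\,\partial_a\ln|D_n|,\qquad D_n=\det\Big(\sum_{l=0}^{N-1}\omega_l\,x_l^{\beta-2}e^{-4|\alpha|x_l}\,l^{\,i+j}\Big)_{i,j=0}^{n-1}\tag{9}$$

*for $1\le n\le N$. In particular,*

$$\boxed{\;\frac1\xi=\frac12\,\partial_a\ln Q,\qquad Q=\sum_{l=0}^{N-1}\frac{(-1)^{N-1-l}\,(2a+l)_N}{l!\,(N-1-l)!}\;x_l^{2-\beta}\,e^{4|\alpha|x_l}.\;}\tag{10}$$

Equation (10) follows from Eq. (9). With $\Delta$ the Vandermonde determinant, the Cauchy–Binet formula gives

$$D_n=\sum_{l_1<\dots<l_n}\Delta(l)^2\prod_{i=1}^n\omega_{l_i}x_{l_i}^{\beta-2}e^{-4|\alpha|x_{l_i}} .\tag{11}$$

For $n=N$ there is one term. For $n=N-1$, omitting the index $l$ divides $\Delta$ by $l!(N-1-l)!$. Hence $D_{N-1}/D_N=\pm Q$, with $D_0=1$.

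Before deriving Eq. (9) we note some consequences. The sum $Q$ collects the residues of $x^{2-\beta}e^{4|\alpha|x}\prod_l(x+x_l)/(x-x_l)$. Expanding at infinity gives a series with positive terms,

$$Q=\sum_{m\ge0}q_{m+3-\beta}\frac{(4|\alpha|)^m}{m!},\qquad\sum_mq_my^m=\prod_l\frac{1+x_ly}{1-x_ly}.$$

Let $b=2a+N-1$. Then $q_1=Nb$, $q_2=N^2b^2/2$ and $q_3=N^3b^3/6+Nb(b^2+N^2-1)/12$. Since the convex functions $\Lambda_n$ are continuous at $\alpha=0$, we obtain $\xi_w=\beta b/2$ and

$$\frac1\xi=\frac1{\xi_w}+\frac{\kappa_\beta}{\xi_a}+O(\alpha^2),\qquad\kappa_2=N,\qquad\kappa_1=\frac{2N^2+1}{3N}-\frac{N^2-1}{3Nb^2}.\tag{12}$$

The factor $N$ in Eq. (5) therefore cannot be lowered. The coefficient of $1/\xi_a$ in the lower bound cannot be raised either, because $1/\xi=1/\xi_a+O(1)$ at strong gain. As an example, a chain of two-channel chaotic cavities with time-reversal symmetry has

$$\frac1\xi=2|\alpha|+\frac12+\frac{6e^{4|\alpha|}-2}{9e^{4|\alpha|}-1}.$$

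We now derive Eq. (9) in four steps. Take $\alpha>0$ and set

$$c=\cosh2\alpha,\quad s=\sinh2\alpha,\quad\rho=e^{-4\alpha},\quad p=\beta(N-1)+2,\quad\nu=\beta a-1+p .$$

For a Hermitian matrix $A$, the symbol $[A]^\kappa$ means $(\det A)^\kappa$ if $A>0$ and zero otherwise. The letter $C$ denotes nonzero constants that depend neither on $a$ nor on the integration variables.

*The first step is to construct a Markov chain.* We follow $n$ solutions, which form the columns of a $2N\times n$ matrix $\Psi$ with flux matrix $J=\Psi^\dagger\Sigma\Psi$. For $\beta=2$ we put $\Phi=\Psi$ and $B=J$.

For $\beta=1$ we impose $\Psi^T\sigma\Sigma\Psi=0$, a condition preserved by both $g$ and $X$. We adjoin the time-reversed solutions and an auxiliary complex symmetric $n\times n$ matrix $w$:

$$\Phi=(\Psi,\ \sigma\bar\Psi),\qquad B=\begin{pmatrix}J&\bar w\\w&\bar J\end{pmatrix}.$$

A scatterer sends $\Phi$ to $g\Phi$ and leaves $J$ and $w$ unchanged. A segment acts by

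$$\Psi\to X\Psi,\qquad w\to w+s\,\Psi^T\sigma\Psi .$$

Note that $X^\dagger\Sigma X=c\Sigma+s$ and $X^T\sigma X=\sigma$. For either $\beta$, the segment and its inverse therefore change $B$ into

$$B_\pm=B_c\pm sY,\qquad Y=\Phi^\dagger\Phi,\tag{13}$$

where $B_c$ is $B$ with $J$ replaced by $cJ$. In particular, the segment preserves the condition $B>0$.

Both kinds of step preserve the flat measure $dm$, which is $d\Psi$ for $\beta=2$ and $\delta(\Psi^T\sigma\Sigma\Psi)\,d\Psi\,dw$ for $\beta=1$. They also commute with a change of basis $(\Psi,w)\to(\Psi A,A^TwA)$. Such a change multiplies $\det B$ and $\det B_\pm$ by $|\det A|^{4/\beta}$, and $dm$ by $|\det A|^{4p/\beta}$. Hence

$$d\Pi=[B]^{\nu-p}\,[B_+]^{-\nu}\,dm\tag{14}$$

defines a measure on states with $B>0$, taken modulo changes of basis. We call its total mass $Z_n$. Up to a constant factor, it can be computed by fixing either $J=1$ or $\Psi_1^\dagger\Psi_1=1$, where $\Psi_1$ is the upper block of $\Psi$.

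*The second step is to show that $\Pi$ is stationary.* A segment carries its density into $[B_-]^{\nu-p}[B]^{-\nu}$. The next scatterer leaves $B$ alone and averages the first factor. We must therefore prove, for $B>0$, that

$$\big\langle[B_-(g\Psi,w)]^{\nu-p}\big\rangle_g=[B]^{2\nu-p}[B_+]^{-\nu}.\tag{15}$$

Choose the basis so that $J=1$. For $\beta=2$ we have $B_c=s\Theta$, with $\Theta=c/s$ a multiple of the identity.

For $\beta=1$ we can also make $w$ diagonal, with entries $0\le w_j<1$. We then mix each column of $\Psi$ with its time reverse by a hyperbolic rotation of angle $\frac12{\rm artanh}(w_j/c)$. This has unit determinant, commutes with the action of $g$, and preserves both the form of $\Phi$ and $\Phi^\dagger\Sigma\Phi$. It brings $B_c$ to $s\Theta$, where

$$\Theta={\rm diag}(\theta,\theta),\qquad\theta_j=\sqrt{c^2-w_j^2}\,/s>1 .$$

In both cases $(\det B)^2=\det\big(s^2(\Theta^2-1)\big)$, and Eq. (15) reduces to

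$$\big\langle[\Theta-\Phi^\dagger g^\dagger g\,\Phi]^{\nu-p}\big\rangle_g=[\Theta^2-1]^{\nu-p/2}\,[\Theta+\Phi^\dagger\Phi]^{-\nu}.\tag{16}$$

A flux-orthonormal frame can be completed to a matrix of the form (3). Thus $\Phi=g_0P$, where $P$ consists of columns $1,\dots,n$ of the unit matrix, together with columns $N+1,\dots,N+n$ if $\beta=1$. Let $u_0$ and $u$ be the parameters in Eq. (3) of $g_0$ and $gg_0$.

The Haar measure of the matrices (3) is $[1-U]^{-p}du$ times that of the unitary factor [14,17]. Relative to it, $g$ has a density proportional to $|\det g_{11}|^{-2\nu}$. Evaluating the upper left block of $h(u)h(u_0)^{-1}$, we find that $u$ has the probability density

$$K(u_0,u)=c_\nu\,\frac{[1-U_0]^{\nu}\,[1-U]^{\nu-p}}{|\det(1-u^\dagger u_0)|^{2\nu}} .\tag{17}$$

This is the Berezin kernel. The fact that it integrates to one, with $c_\nu$ independent of $u_0$, is Hua's integral [17].

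Let $d$ be the positive diagonal $2N\times2N$ matrix with $P^\dagger d^2P=(\Theta-1)(\Theta+1)^{-1}$ and all other diagonal entries equal to one. For a frame with parameter $u$ we have $Y=2P^\dagger(1-U)^{-1}P-1$. Taking Schur complements gives

$$[\Theta\pm Y]=[\Theta\pm1]\,\frac{[1-d^{\pm1}Ud^{\pm1}]}{[1-U]},\tag{18}$$

including the positivity conditions. The left side of Eq. (16) is therefore

$$[\Theta-1]^{\nu-p}\,[1-U_0]^\nu\,c_\nu\int du\,\frac{[1-d^{-1}Ud^{-1}]^{\nu-p}}{|\det(1-u^\dagger u_0)|^{2\nu}} .$$

Substitute $U\to dUd$. The Jacobian is $(\det d)^p$, and in the denominator the substitution is equivalent to $U_0\to dU_0d$. By the normalization of $K$, the expression becomes

$$[\Theta-1]^{\nu-p}(\det d)^p\,\frac{[1-U_0]^\nu}{[1-dU_0d]^{\nu}} .$$

Now use $(\det d)^2=[\Theta-1]/[\Theta+1]$ and the upper sign in Eq. (18). The result is the right side of Eq. (16), so $\Pi$ is stationary.

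*The third step relates $Z_n$ to the exponents.* We shall see that $Z_n$ is finite for every $a>0$. Start the chain in the law $\Pi/Z_n$. By Eq. (14), the increment of $\ln\det B$ in one period is integrable, with mean

$$\langle\ln\det B_+-\ln\det B\rangle=-\partial_\nu\ln Z_n=-\beta^{-1}\partial_a\ln Z_n .$$

The quantity $\ln\det B-(2/\beta)\ln\det\Psi^\dagger\Psi$ does not depend on the basis. It is thus stationary, and is $o(L)$ in probability.

It remains to check that $\ln\det\Psi^\dagger\Psi$ grows at the rate $2\Lambda_n$. Let $e$ be the unit $n$-vector of the initial plane, and $e_M$ that of the $n$ leading right singular vectors of the matrix product. Then

$$|\langle e_M,e\rangle|\,\|\wedge^nM\|\le\|(\wedge^nM)e\|\le\|\wedge^nM\| .$$

Both planes lie in one compact connected manifold. For $\beta=2$ it is the Grassmannian. For $\beta=1$ it is the manifold of planes obeying our constraint, since $M$ is then complex symplectic. The law of $e$ has a density there and is independent of $M$. The squared overlap is analytic in $e$ and not identically zero, so it vanishes only on a null set. By compactness, the probability of a small overlap tends to zero uniformly in $e_M$.

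Hence $L^{-1}\ln\det B\to(4/\beta)\Lambda_n$ in probability. Comparison with the ergodic theorem gives

$$\Lambda_n=-\tfrac14\,\partial_a\ln Z_n .\tag{19}$$

*The last step is to show that $Z_n=CD_n$.* For $\beta=2$ we fix $\Psi_1^\dagger\Psi_1=1$ and use the eigenvalues $y_i$ of $\Psi_2^\dagger\Psi_2$, where $\Psi_2$ is the lower block. This gives

$$Z_n=C\rho^{na}\int_{[0,1]^n}dy\,\Delta(y)^2\prod_iy_i^{N-n}(1-y_i)^{2a-1}(1-\rho y_i)^{-\nu}.$$

Write one factor $\Delta$ as a determinant in the basis $y^{n-i}(1-y)^{i-1}$, and the other in the basis $(1-\rho y)^{j-1}$, with $1\le i,j\le n$. Andréief's identity expresses the integral of a product of two determinants as $n!$ times the determinant of pairwise integrals. Here the entries are

$$\int_0^1y^{N-i}(1-y)^{2a+i-2}(1-\rho y)^{j-2a-2N}dy=C_iC_j'\sum_l\omega_l\,\rho^l\,(2a+l)_{i-1}\,(N-j+1-l)_{j-1}.$$

This equality is Euler's integral for ${}_2F_1$ followed by Euler's transformation, which leaves the terminating series ${}_2F_1(j-N,\,2a+i-1;\,2a+N;\,\rho)$. The factors $C_i$ and $C_j'$ do not depend on $a$. Up to sign, the two Pochhammer symbols are monic polynomials in $l$ of degrees $i-1$ and $j-1$. Row and column operations therefore give $Z_n=CD_n$.

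For $\beta=1$ we fix $J=1$. Fixed unitary changes of basis turn $\Phi$ into a real $2N\times2n$ matrix $\phi$ with $\phi^T\Omega\phi=\Omega$, where $\Omega$ is the standard symplectic matrix of the appropriate size. The measure $\mathcal D\phi=\delta(\phi^T\Omega\phi-\Omega)\,d\phi$ is invariant under right multiplication by ${\rm Sp}(2n,\mathbb R)$. We write $\hat\theta={\rm diag}(\theta,\theta)$.

In terms of singular values, $dw=C|\Delta(w^2)|\prod_jdw_j^2$. Putting $\theta_j=\coth\tau_j$, we obtain

$$Z_n=C\!\!\int\limits_{2\alpha<\tau_1<\dots<\tau_n}\!\!d\tau\,|\Delta(\theta^2)|\prod_j\theta_j(\theta_j^2-1)^a\;I(\theta),\qquad I(\theta)=\int\mathcal D\phi\,[\hat\theta+\phi^T\phi]^{-\nu}.\tag{20}$$

To evaluate $I$ we need a Gaussian integral over $2m\times2n$ matrices, with $m\ge n$. For positive vectors $\theta$ and $y$ of lengths $m$ and $n$,

$$E_m(\theta,y)=\int\mathcal D\phi\;e^{-\frac12{\rm tr}\,\hat\theta\phi\hat y\phi^T}=C\,\frac{\prod_iy_i^{2n-2m-1}}{\Delta(y^2)}\det\Big(\oint\frac{q^{2j-2}e^{-qy_i}\,dq}{\prod_l(q^2-\theta_l^2)}\Big)_{i,j=1}^n ,\tag{21}$$

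where the contour surrounds the positive poles.

To derive Eq. (21), rescale $\phi\to\phi\hat y^{-1/2}$. This produces the powers of $y_i$ and moves the constraint to $\phi^T\Omega\phi=\hat y\Omega$. Write the delta function as a Fourier integral over real antisymmetric matrices with eigenvalues $\pm i\eta_j$. Their radial measure is $\Delta(\eta^2)^2d\eta$, and we include a Gaussian cutoff that is removed at the end. The integral over $\phi$ equals $C\prod_{l,j}(\theta_l^2+\eta_j^2)^{-1}$. The angular average is Harish-Chandra's integral for ${\rm O}(2n)$, equal to $C\det(\cos\eta_jy_i)/\big(\Delta(\eta^2)\Delta(y^2)\big)$ [18]. Andréief's identity leaves absolutely convergent integrals over one variable $\eta$, and closing the contour gives Eq. (21).

For $m=n$, summing the residues yields

$$E_n(\theta,y)=\frac{C\det(e^{-\theta_iy_j})}{\Delta(\theta^2)\,\Delta(y^2)\prod_i\theta_iy_i}.\tag{22}$$

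Now insert in $I$ the Wishart integral [19] over positive $2n\times2n$ matrices. After the duplication formula it reads

$$[A]^{-\nu}=\frac{C}{\prod_{j=1}^n\Gamma(2\nu-2j+1)}\int d\zeta\,[\zeta]^{\nu-n-1/2}\,e^{-\frac12{\rm tr}\,\zeta A}.$$

Use Williamson's decomposition $\zeta=S\hat yS^T$ with $S\in{\rm Sp}(2n,\mathbb R)$, for which $d\zeta=C\Delta(y^2)^2\prod_iy_i^2\,dy\,\mathcal DS$. The integrands are positive, so the order of integration is immaterial. The integrals over $\phi$ and $S$ are $E_N(1,y)$ and $E_n(\theta,y)$.

The Vandermonde factors in $y$ cancel, and each $y_i$ is left with the power $2a-1$. Replace $q^{2j-2}$ by $(q^2-1)^{j-1}$ using column operations, apply Andréief's identity, and integrate over $y$. Equation (20) becomes

$$Z_n=C\!\!\int\limits_{2\alpha<\tau_1<\dots<\tau_n}\!\!d\tau\,\det\big(f_j(\tau_i)\big),\qquad f_j(\tau)=\frac{\Gamma(2a)}{\Gamma(2a+2m-1)}\oint\frac{(\cosh\tau+q\sinh\tau)^{-2a}}{(q^2-1)^m}\,dq ,$$

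where now $m=N-j+1$ and the contour is a small circle around $q=1$.

The substitution $q=(1+y)/(1-y)$ turns the contour integral into $Ce^{-2a\tau}$ times the coefficient of $y^{m-1}$ in $(1-y)^{2a+2m-2}(1-ye^{-2\tau})^{-2a}$. Therefore

$$f_j=C\sum_{l=0}^{m-1}\frac{(-1)^l\,\Gamma(2a+l)\,e^{-2x_l\tau}}{l!\,(m-1-l)!\,\Gamma(2a+m+l)}=C\sum_{l=0}^{N-1}\omega_l\,e^{-2x_l\tau}\prod_{i=m}^{N-1}(x_i^2-x_l^2).$$

Up to sign, the last product is a monic polynomial of degree $j-1$ in $x_l^2$. The Cauchy–Binet formula gives

$$\det\big(f_j(\tau_i)\big)=C\sum_{l_1<\dots<l_n}\Delta(x_l^2)\,\det\big(e^{-2x_{l_j}\tau_i}\big)\prod_j\omega_{l_j}.$$

Finally we use the Schur–de Bruijn formula [20],

$$\int\limits_{\tau_0<\tau_1<\dots<\tau_n}d\tau\,\det(e^{-b_j\tau_i})=\prod_j\frac{e^{-b_j\tau_0}}{b_j}\prod_{i<j}\frac{b_i-b_j}{b_i+b_j},$$

with $\tau_0=2\alpha$ and $b_j=2x_{l_j}$. Its last product converts $\Delta(x_l^2)$ into $\pm\Delta(l)^2$, and we arrive at Eq. (11) with $\beta=1$. Thus $Z_n=CD_n$ is finite in both symmetry classes, and Eq. (19) proves (B).

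We turn to the reflection, which the kernel (17) determines directly.

**(C)** *For the scatterers (8) and $\alpha>0$, the variables $\lambda_j=1/(R_j-1)$ converge in law as $L\to\infty$ to the density*

$$P_s(\{\lambda_j\})\propto\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_j\big(1+(1-e^{-4\alpha})\lambda_j\big)^{-\nu},\qquad\lambda_j>0 ,\tag{23}$$

*with $\nu=\beta(a+N-1)+1$. For absorption the same law holds for $\lambda_j=R_j/(1-R_j)$, with $\alpha$ replaced by $|\alpha|$.*

The matrix $r_1=M_{21}M_{11}^{-1}$ of Eq. (6) is distributed as the reflection matrix of the absorbing chain. A segment multiplies it by $e^{-2\alpha}$. After the next scatterer it is a unitary rotation of a matrix drawn from the kernel (17). Its singular values therefore evolve as those of the Markov chain with transition density $K(e^{-2\alpha}u_0,u)$.

By inspection, this chain satisfies detailed balance with respect to

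$$\det(1-u^\dagger u)^{\nu-p}\det(1-\rho\,u^\dagger u)^{-\nu}\,du .$$

Its transition density is bounded below by a constant times $[1-U]^{\nu-p}$, so Doeblin's criterion gives convergence from any start. Changing variables from the eigenvalues of $u^\dagger u$ to $\lambda_j$ yields Eq. (23).

With gain, Eq. (6) gives $\mathsf r^{-1}=r_1+t_1r_2^{-1}M_{11}^{-1}$. The inequality $X^\dagger\Sigma X\ge e^{2\alpha}\Sigma$ implies $\|M_{11}^{-1}\|\le e^{-\alpha(L-1)}$. Since $M^\dagger$ has the law of $M$, the matrix $r_2^\dagger$ has the law of $r_1$, so $\|r_2^{-1}\|$ is bounded in probability. Hence $\mathsf r^{-1}-r_1\to0$ in probability, which proves (C).

Comparison with Eq. (8) shows that the stationary eigenvalues are jointly distributed as

$$R_j=1+(1-e^{-4\alpha})\,\frac{\mathcal T_j}{1-\mathcal T_j},\tag{24}$$

where the $\mathcal T_j$ belong to a single scatterer. The stationary mean of $\ln R_j$ is therefore strictly increasing in $\alpha$. For this family, that proves the behavior seen numerically in Ref. [3] and extends it to any $N$. Related matrix beta laws solve the linear matrix Kesten recursion [21], whereas the recursion here is fractional linear.

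For one channel $\xi_w=\beta a$, and Eq. (23) reads

$$P_s(R)=\frac{D}{(R-1)^2}\Big(1+\frac{D}{\xi_w(R-1)}\Big)^{-\xi_w-1},\qquad D=\xi_w(1-e^{-4\alpha}).$$

As $\xi_w\to\infty$ at fixed $D$ this becomes Eq. (2). For general $N$, the same weak-scattering limit of Eq. (23) is the Laguerre ensemble of Ref. [7].

To summarize, the additive law (1) for stochastic amplification is exact for one channel with random phases. For several isotropic channels it is a lower bound on $1/\xi$, and the upper bound in Eq. (5) can be attained to first order in the gain. For the scatterers (8), Eqs. (9) and (10) give all the localization lengths at arbitrary channel number, gain and scatterer strength, and Eq. (24) gives the stationary reflection. Isotropy is used throughout, so the strictly periodic chain with its phase anomalies is not covered. Closed forms for scatterer distributions outside the family (8) remain open.

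**References**

[1] S. John, Phys. Today **44**(5), 32 (1991).

[2] N. M. Lawandy et al., Nature **368**, 436 (1994).

[3] S. K. Joshi and A. M. Jayannavar, arXiv:cond-mat/0004132.

[4] P. Pradhan and N. Kumar, Phys. Rev. B **50**, 9644 (1994).

[5] R. Rammal and B. Doucot, J. Phys. (Paris) **48**, 509 (1987); V. Freilikher, M. Pustilnik and I. Yurkevich, Phys. Rev. Lett. **73**, 810 (1994); Z. Q. Zhang, Phys. Rev. B **52**, 7960 (1995).

[6] J. C. J. Paasschens, T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996).

[7] C. W. J. Beenakker, J. C. J. Paasschens and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996).

[8] T. Sh. Misirpashaev, J. C. J. Paasschens and C. W. J. Beenakker, Physica A **236**, 189 (1997).

[9] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998).

[10] H. Boumaza and L. Marin, arXiv:1303.3116.

[11] J. Marklof, Y. Tourigny and L. Wolowski, arXiv:math-ph/0507069.

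[12] P. J. Forrester, arXiv:1501.05702.

[13] A. Grabsch, arXiv:2611.34455.

[14] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[15] H. Furstenberg and H. Kesten, Ann. Math. Statist. **31**, 457 (1960); J. F. C. Kingman, Ann. Probab. **1**, 883 (1973).

[16] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983); A. Avila and J. Bochi, Israel J. Math. **131**, 125 (2002).

[17] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, 1963); Yu. A. Neretin, arXiv:math/0012220.

[18] Harish-Chandra, Amer. J. Math. **79**, 87 (1957); P. J. Forrester, J. R. Ipsen, D.-Z. Liu and L. Zhang, Random Matrices Theory Appl. **8**, 1950015 (2019).

[19] R. J. Muirhead, *Aspects of Multivariate Statistical Theory* (Wiley, 1982).

[20] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955).

[21] T. Gautié, J.-P. Bouchaud and P. Le Doussal, arXiv:2101.08082; J. Arista, E. Bisi and N. O'Connell, arXiv:2112.12558.
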